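\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{parag}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newenvironment{enumerata}
{\begin{enumerate}\renewcommand{\theenumi}{\alph{enumi}}}{\end{enumerate}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dic}{dic}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ck}{\bar{\mathbf{k}}}
\newcommand{\kk}[1]{\bk^{[#1]}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\proj}{\mathbb{P}}
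\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title{Sections of polynomials in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bk$ be a field and $F\in\bk[X,Y]$.
A {\it section\/} of $F$ is a plane curve that $F$ maps isomorphically onto the affine line.
Cassou-Nogu\`es and Daigle proved that a field generator with more than two sections
can be written as $\alpha(Y)X+\beta(Y)$ in suitable coordinates.
We reach the same conclusion for every polynomial of genus $g$ with more than $2g+2$ sections.
This bound is optimal for each $g$.
It comes from a sharp inequality for curves with one place at infinity, valid in all characteristics.
We also construct a bad field generator with two disjoint sections.
\end{abstract}

\maketitle

\section{Introduction}

The letter $\bk$ stands for a field, of any characteristic, and $\ck$ for its algebraic closure.
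We write $A=\kk2$ when $A$ is a polynomial ring in two variables over $\bk$,
and we then set $\bar A=\ck\otimes_\bk A$ and $\aff^2=\Spec A$.
An element $Y$ of $A$ is a {\it variable\/} if $A=\bk[X,Y]$ for some $X$.
Curves are closed, reduced and irreducible,
and $G_C\in A$ denotes a generator of the ideal of a curve $C\subset\aff^2$.

\begin{definition}
Let $A=\kk2$ and $F\in A\setminus\bk$.
\begin{enumerate}
\item A {\it section\/} of $F$ is a curve $C\subset\aff^2$ such that $\bk[F]\to A/(G_C)$ is bijective.
As in \cite{CD}, the set of sections is denoted $\Gamma(F,A)$.
\item $F$ is {\it primitive\/} if $\ck(F)$ is algebraically closed in $\Frac\bar A$.
The {\it genus\/} of a primitive $F$ is the genus of the function field $\Frac\bar A/\ck(F)$.
\item $F$ is a {\it field generator\/} if $\Frac A=\bk(F,G)$ for some $G\in\Frac A$.
A field generator is {\it bad\/} if no such $G$ lies in $A$.
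\end{enumerate}
\end{definition}

Sections correspond to the solutions $(x,y)\in\bk[t]^2$ of the equation $F(x,y)=t$.
A section gives a place of degree one of $\Frac\bar A/\ck(F)$, so a polynomial that has a section is primitive.
Field generators are primitive of genus $0$.
In characteristic zero, the genus of $F$ is the geometric genus of a general curve $F=\lambda$.

Cassou-Nogu\`es and Daigle introduced $\Gamma(F,A)$ in their study of field generators under birational
extensions of $A$.
Their main theorem \cite[4.11]{CD} says that a field generator with $|\Gamma(F,A)|>2$ has the form
$\alpha(Y)X+\beta(Y)$ in some coordinates; see also their survey \cite{CDsurvey}.
The proof depends on Russell's description \cite{Rus1,Rus2} of the base points of a field generator,
which is particular to genus zero.
We know of no earlier bound on $|\Gamma(F,A)|$ for arbitrary polynomials.

Our Theorem~\ref{main} removes the assumption that $F$ is a field generator.
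For any primitive $F$ of genus $g$, over any field, it asserts that
$$
|\Gamma(F,A)|>2g+2\quad\Longrightarrow\quad
F=\alpha(Y)X+\beta(Y)\ \text{ for some $X,Y$ with $A=\bk[X,Y]$.}
$$
It also asserts that $|\Gamma(F,A)|>g+2$ already forces $\deg_XF\le2$ in some coordinates and,
in characteristic zero, that $|\Gamma(F,A)|>2+2g/r$ forces $\deg_XF\le r$.
None of these strict inequalities can be weakened (\ref{exsharp}),
and the last statement is false for $r=p$ in odd characteristic $p$ (\ref{exwild}).

These facts follow from a weighted count.
For a curve $C$ on which $F$ is not constant, put
$$
d_C=[\Frac A:\bk(F,G_C)]\qquad\text{and}\qquad \delta_C=[\bk(C):\bk(F)].
$$
So $\delta_C$ is the degree of $F$ on $C$, and $d_C$ is its degree on the generic member of the pencil
$G_C=\lambda$.
Theorem~\ref{defect} implies that, for $\bk=\ck$ and $F$ primitive,
\begin{equation}\label{introineq}
\sum_{C\in\Cc}(d_C-\delta_C)\ \le\ 2g-2+2\max_{C\in\Cc}d_C
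\end{equation}
whenever $\Cc$ is a finite set of at least two such curves, each with one place at infinity.
The curves may be singular and of any genus.

Section~\ref{SEC:Examples} contains the examples.
The last one (\ref{exbad}) is a bad field generator whose sections are the lines $X=0$ and $X=1$.
The existence of such a polynomial was left open in \cite[4.13]{CD}.

We work on the dual tree of a completion of $\aff^2$, using the skewness, thinness and multiplicity
of Favre and Jonsson \cite{FJ1,FJ2} (see also \cite{Xie}).
The facts needed about these invariants are known, and are reproved in \ref{tree}
to make plain that the characteristic is irrelevant.
Other relations between the genus of a polynomial and its tree at infinity are studied in \cite{CDtree}.
Item numbers in \cite{CD} are those of the arXiv version.

\section{Dicriticals and the tree at infinity}

In this section and the next, $\bk$ is algebraically closed and $A=\bk[X,Y]$.
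For a real number $x$ we write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$.

\begin{notation}
Embed $\aff^2$ in $\proj^2$ by means of $(X,Y)$, and let $L$ be the line at infinity.
A {\it completion\/} is a surface $S$ obtained from $\proj^2$ by finitely many blowings-up at points
outside $\aff^2$. Curves keep their names under strict transform.
The divisor $D=S\setminus\aff^2$ has simple normal crossings and its dual graph is a tree.
We call its components {\it vertices}.

Write $E\le E'$ if $E$ lies on the path from $L$ to $E'$, and in that case let $[E,E']$ be the path from $E$ to $E'$.
The infimum of two vertices is denoted $E\wedge E'$.
An {\it edge\/} is a pair $(E,E')$ of adjacent vertices with $E<E'$.

The vertices form a basis of the unimodular lattice $\Pic S$.
Let $(\check E)$ be the dual basis; note that every $\check E\cdot\check E'$ is an integer.
For a vertex $E$, let $b_E\ge1$ be its multiplicity in the total transform of $L$, and set
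$$
\deg_E=-\ord_E,\quad a_E=1+\ord_E(dX\wedge dY),\quad
s(E)=\frac{\check E\cdot\check E}{b_E^2},\quad \tau(E)=\frac{a_E}{b_E}.
$$
The numbers $s(E)$ and $\tau(E)$ are the skewness and the thinness of $E$.
Finally, if $(E,E')$ is an edge, put $c(E')=\gcd(b_E,b_{E'})$.
\end{notation}

\begin{lemma}\label{tree}
The following hold on every completion.
\begin{enumerata}
\item $s(L)=1$, and $\check E\cdot\check T=b_Eb_T\,s(E\wedge T)$ for all vertices $E,T$.
\item For every edge $(E,E')$,
$$
s(E)-s(E')=\frac1{b_Eb_{E'}}\quad\text{and}\quad
\tau(E')-\tau(E)=c(E')\big(s(E)-s(E')\big).
$$
In particular, $s$ is strictly decreasing and $\tau$ is strictly increasing.
\item If $E\ne L$, then $c(E)$ divides $b_T$ for all $T\ge E$, and $c(E)=b_T$ for some $T\ge E$.
\item If $s(V)=0$, then $b_V$ divides $b_T$ for all $T\ge V$.
\end{enumerata}
\end{lemma}

\begin{proof}
Assertions (a)--(c) are true on $\proj^2$.
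We check that they survive the blowing-up of a point of $D$, with exceptional curve $Z$.
For an old vertex $T$, the new class $\check T$ is the pullback of the old one, and $a_T,b_T$ do not change.

Suppose that the point lies on a single vertex $E$.
Then $Z$ is a new leaf attached to $E$, and
$$
\check Z=\check E-Z,\qquad b_Z=c(Z)=b_E,\qquad a_Z=a_E+1.
$$
Hence $s(Z)=s(E)-1/b_E^2$ and $\tau(Z)=\tau(E)+1/b_E$.
For old $T$ we have $\check Z\cdot\check T=\check E\cdot\check T$ and $Z\wedge T=E\wedge T$.
This gives (a)--(c).

Suppose that the point is $E\cap E'$ for an edge $(E,E')$, and write $b=b_E$, $b'=b_{E'}$.
Then $Z$ is inserted between $E$ and $E'$, and
$$
\check Z=\check E+\check E'-Z,\qquad b_Z=b+b',\qquad a_Z=a_E+a_{E'}.
$$
By (a) and (b), $\check Z^2=(b+b')^2s(E)-b'/b-1$. It follows that
$$
s(Z)=\frac{b\,s(E)+b's(E')}{b+b'},\qquad \tau(Z)=\frac{b\,\tau(E)+b'\tau(E')}{b+b'}.
$$
Since $\gcd(b,b+b')=\gcd(b+b',b')=\gcd(b,b')$, assertions (b) and (c) persist.
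For old $T$,
$$
\check Z\cdot\check T=b_T\big(b\,s(E\wedge T)+b's(E'\wedge T)\big).
$$
If $T\ge E'$ this equals $b_Tb_Z\,s(Z)$; otherwise $E\wedge T=E'\wedge T=Z\wedge T$. So (a) persists too.

For (d), note that $V\ne L$ and let $(P,V)$ be an edge.
By (b), the integer $\check P^2$ equals $b_P/b_V$. So $c(V)=b_V$, and (c) applies.
\end{proof}

\begin{parag}\label{dicriticals}
Let $F\in A\setminus\bk$ and take a completion on which $F$ extends to a morphism $f:S\to\proj^1$.
Write $\Phi=f^*(\infty)=\sum_Em_EE$.
The {\it dicriticals\/} of $F$ are the vertices $H$ with $f(H)=\proj^1$.
Let $\Hc$ be the set of dicriticals and $\dic(F,A)=|\Hc|$.
The {\it degree\/} of $H\in\Hc$ is $e_H=\Phi\cdot H\ge1$.
The dicriticals correspond to the places of $\Frac A/\bk(F)$ whose valuation ring does not contain $A$,
and $e_H$ is the degree of the place (cf.\ \cite[2.3]{CD}).
Counting poles, we get
\begin{equation}\label{poles}
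[\Frac A:\bk(F,P)]=\sum_{H\in\Hc}e_H(\deg_HP)^+
\end{equation}
for every $P\in A$ transcendental over $\bk(F)$.

We have $\Phi=\sum_He_H\check H$ in $\Pic S$, so
\begin{equation}\label{mult}
m_E=\sum_{H\in\Hc}e_H\,\check E\cdot\check H=b_E\sum_{H\in\Hc}e_Hb_H\,s(E\wedge H).
\end{equation}
Thus $m_E/b_E$ is a nonincreasing function of $E$. Note also that $m_H=0$ for $H\in\Hc$.

The generic fibre of $f$ is the complete regular curve over $\bk(F)$ with function field $\Frac A$.
If $F$ is primitive of genus $g$, flatness and adjunction therefore give
$1-g=\chi(\mathcal O_\Phi)=-K_S\cdot\Phi/2$. As $K_S=\sum_E(a_E-1)E$, this reads
\begin{equation}\label{genus}
2g-2=\sum_{H\in\Hc}e_H(a_H-1).
\end{equation}
\end{parag}

\section{Curves with one place at infinity}

The goal of this section is Theorem~\ref{defect}.
It will be proved by estimating the terms of \eqref{genus} one at a time.

\begin{parag}\label{adapted}
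Let $C,C'\subset\aff^2$ be disjoint curves, each with one place at infinity.
Then $G_{C'}$ is a unit on $C$, hence constant on $C$, and vice versa.
Comparing degrees, we find $G_{C'}=\lambda G_C+\mu$ with $\lambda,\mu\in\bk^*$.
So ``equal or disjoint'' is an equivalence relation on such curves.

Let $F\in A\setminus\bk$ and let $\Cc$ be a finite set of curves with one place at infinity.
By embedded resolution there is a completion $S$ on which $F$ is a morphism,
the closure $\bar C$ of each $C\in\Cc$ satisfies $\bar C\cdot D=1$,
and no two of these closures meet on $D$. We call such an $S$ {\it adapted\/} to $F$ and $\Cc$.

Let $E_C$ be the vertex met by $\bar C$, and put $b_C=b_{E_C}=\deg G_C$.
Then $\bar C=\check E_C$ in $\Pic S$.
The divisor of $G_C$ is $\bar C-\sum_E(\deg_EG_C)E$, so
\begin{equation}\label{degG}
\deg_EG_C=\check E\cdot\bar C=b_Eb_C\,s(E\wedge E_C).
\end{equation}
For distinct $C,C'\in\Cc$ we have $\bar C\cdot\bar C'=b_Cb_{C'}\,s(E_C\wedge E_{C'})$. Hence
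\begin{equation}\label{meet}
s(E_C\wedge E_{C'})\ge0,\ \text{ with equality if and only if $C\cap C'=\emptyset$.}
\end{equation}
Finally, $K_S\cdot\bar C=a_{E_C}-1$, so adjunction gives
\begin{equation}\label{adj}
a_{E_C}+\bar C^2=2p_a(\bar C)-1\ge-1.
\end{equation}
\end{parag}

The next two lemmas use the notation of \ref{dicriticals} and \ref{adapted}.

\begin{lemma}\label{zeros}
Let $C\in\Cc$ be a curve on which $F$ is not constant.
\begin{enumerata}
\item No dicritical of $F$ belongs to $[L,E_C]$.
\item $d_C-\delta_C=\sum_{H\in\Hc}e_H(\deg_HG_C)^-$.
\item If $\deg_HG_C<0$ for a vertex $H$, then $\deg_HG_{C'}\ge0$ for all $C'\in\Cc\setminus\{C\}$,
and this inequality is strict when $C'$ meets $C$.
\end{enumerata}
\end{lemma}

\begin{proof}
(a) The function $F|_C$ has a pole at the place at infinity of $C$, so $m_{E_C}>0$.
By \eqref{mult}, $m_E>0$ for all $E\le E_C$.

(b) Apart from dicriticals, the only zero of $G_C$ in $\Frac A/\bk(F)$ is the place $A_{(G_C)}$.
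This zero is simple and has degree $\delta_C$. The whole divisor of zeros has degree $d_C$.

(c) By \eqref{degG} and \eqref{meet}, $s(H\wedge E_C)<0\le s(E_C\wedge E_{C'})$.
Both vertices lie in $[L,E_C]$, so $E_C\wedge E_{C'}<H\wedge E_C$.
It follows that $H\wedge E_{C'}=E_C\wedge E_{C'}$, and we conclude by \eqref{degG} and \eqref{meet}.
\end{proof}

\begin{lemma}\label{discrep}
Let $C\in\Cc$ and let $E$ be a vertex.
\begin{enumerata}
\item $a_E+\deg_EG_C+b_E/b_C\ge0$, and the inequality is strict if $E\notin[L,E_C]$.
\item If $C'\in\Cc\setminus\{C\}$ meets $C$ and $E\notin[L,E_C]\cup[L,E_{C'}]$, then
$$
a_E+\deg_EG_C+\deg_EG_{C'}\ge1.
$$
\end{enumerata}
\end{lemma}

\begin{proof}
Define a function on the vertices by
\begin{equation}\label{lambda}
\lambda_C(T)=\frac{a_T+\deg_TG_C}{b_T}=\tau(T)+b_C\,s(T\wedge E_C).
\end{equation}
For an edge $(T,T')$, \ref{tree}(b) gives
\begin{equation}\label{slope}
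\frac{\lambda_C(T')-\lambda_C(T)}{s(T)-s(T')}=
\begin{cases}
c(T')-b_C&\text{if $T'\le E_C$,}\\
c(T')&\text{otherwise.}
\end{cases}
\end{equation}
In the first case $c(T')$ divides $b_C$, by \ref{tree}(c).
So $\lambda_C$ is nonincreasing along $[L,E_C]$ and strictly increasing along all other edges.
Together with \eqref{adj}, this yields
$$
\lambda_C(E)\ge\lambda_C(E\wedge E_C)\ge\lambda_C(E_C)\ge-1/b_C,
$$
the first inequality being strict if $E\notin[L,E_C]$. This is (a).

For (b), let $\mu(T)=\lambda_C(T)+b_{C'}\,s(T\wedge E_{C'})$, an expression symmetric in $C$ and $C'$.
Both terms are nonincreasing along $[L,E_C]$, and
$b_C\,\mu(E_C)\ge-1+\bar C\cdot\bar C'\ge0$.
So $\mu\ge0$ on $[L,E_C]$, and by symmetry on $[L,E_{C'}]$.
Along every edge outside these two paths, $\mu$ is strictly increasing.
Hence the integer $b_E\,\mu(E)=a_E+\deg_EG_C+\deg_EG_{C'}$ is positive.
\end{proof}

\begin{theorem}\label{defect}
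Assume that $\bk$ is algebraically closed and let $F\in A=\kk2$ be primitive of genus $g$.
Let $C_1,\dots,C_n$ $(n\ge2)$ be distinct curves with one place at infinity, on none of which $F$ is constant.
Suppose that either $C_1\cap C_2\ne\emptyset$ or $C_1,\dots,C_n$ are pairwise disjoint. Then
$$
\sum_{i=1}^n(d_{C_i}-\delta_{C_i})\ \le\ 2g-2+d_{C_1}+d_{C_2}.
$$
\end{theorem}

The last hypothesis can always be met by renumbering the curves, so \eqref{introineq} follows.

\begin{proof}
Take a completion adapted to $F$ and $\{C_1,\dots,C_n\}$, and write $G_i=G_{C_i}$ and $E_i=E_{C_i}$.
For $H\in\Hc$ put $z_H=\sum_i(\deg_HG_i)^-$.
By \ref{zeros}, this sum has at most one nonzero term, and
\begin{equation}\label{zsum}
\sum_{i=1}^n(d_{C_i}-\delta_{C_i})=\sum_{H\in\Hc}e_Hz_H.
\end{equation}

\medskip\noindent{\it Case 1: $C_1\cap C_2\ne\emptyset$.}
We claim that every $H\in\Hc$ satisfies
\begin{equation}\label{local}
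z_H\le a_H-1+(\deg_HG_1)^++(\deg_HG_2)^+.
\end{equation}
By \ref{zeros}(a), $H$ lies on none of the paths $[L,E_i]$.
If $z_H=0$, apply \ref{discrep}(b) to $C_1$ and $C_2$.
Otherwise $z_H=-\deg_HG_i$ for some $i$.
Since ``equal or disjoint'' is an equivalence relation, there is $j\in\{1,2\}$ with $j\ne i$ and
$C_i\cap C_j\neq\emptyset$. Then \ref{discrep}(b), applied to $C_i$ and $C_j$, gives \eqref{local}.

Multiply \eqref{local} by $e_H$ and sum over $\Hc$.
The result follows from \eqref{zsum}, \eqref{genus} and \eqref{poles}.

\medskip\noindent{\it Case 2: the curves are pairwise disjoint.}
We may assume that the $G_i$ differ by constants. Then $d=d_{C_i}$ and $b=b_{C_i}$ do not depend on $i$.
By \eqref{meet}, $s(E_1\wedge E_i)=0$ for $i\ge2$.
As $s$ is strictly decreasing, $V=E_1\wedge E_i$ is the same vertex for all $i\ge2$.
So $s(V)=0$ and $V\le E_i$ for all $i$. By \ref{tree}(d), $b_V$ divides $b$.

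If $E\ge V$ then $\deg_EG_i\le0$ for all $i$.
If $E\not\ge V$ then $E\wedge E_i=E\wedge V<V$, so $\deg_EG_i>0$ for all $i$, and
\begin{equation}\label{w}
w_E:=\check E\cdot\check V=b_Eb_V\,s(E\wedge V)\quad\text{is a positive integer.}
\end{equation}
Let $\Hc^+=\{H\in\Hc\mid H\ge V\}$ and $\Hc^-=\Hc\setminus\Hc^+$.
Then $z_H=0$ on $\Hc^-$, and $d=\sum_{H\in\Hc^-}e_H\deg_HG_1$ by \eqref{poles}.
In particular $\Hc^-\ne\emptyset$. Define
$$
\rho=\sum_{H\in\Hc^+}e_H\frac{b_H}{b_V}\qquad\text{and}\qquad m=\sum_{H\in\Hc^-}e_Hw_H>0.
$$
In view of \eqref{genus} and \eqref{zsum}, it suffices to prove the two inequalities
\begin{align}
\sum_{H\in\Hc^+}e_H(a_H-1)&\ \ge\ \sum_{H\in\Hc^+}e_Hz_H-\rho,\label{plus}\\
\sum_{H\in\Hc^-}e_H(a_H-1)&\ \ge\ \rho-2d.\label{minus}
\end{align}

Let $H\in\Hc^+$. There is an $i$ with $z_H=-\deg_HG_i$.
By \ref{zeros}(a) and \ref{discrep}(a),
$$
a_H-z_H+b_H/b_V\ \ge\ a_H-z_H+b_H/b\ >\ 0.
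$$
The left hand side is an integer by \ref{tree}(d), so it is at least $1$. This proves \eqref{plus}.

Now let $H\in\Hc^-$. Put $U=H\wedge V$, so that $s(U)>0$, and put
$$
\theta=\frac{b_H\,s(H)}{b_V\,s(U)}.
$$
We bound $\theta$ from above and from below.

If $H'\in\Hc^+$ then $H\wedge H'=U$, so $\check H\cdot\check H'=w_Hb_{H'}/b_V$.
If $H'\in\Hc^-$ then
$$
\frac{s(H\wedge H')}{s(H'\wedge V)}\ \ge\ \frac{s(H)}{s(U)}.
$$
Indeed, when $H'\wedge V=U$ this follows from $H\wedge H'\le H$.
When $H'\wedge V\ne U$, the vertex $H\wedge H'$ is the smaller of $U$ and $H'\wedge V$,
so the left side is at least $1$, while the right side is at most $1$.
Consequently $\check H\cdot\check H'\ge\theta w_{H'}$ for all $H'\in\Hc^-$.
Since $m_H=0$, formula \eqref{mult} gives
\begin{equation}\label{thetaup}
0\ \ge\ \rho\,w_H+m\,\theta.
\end{equation}

Next, with $\lambda_{C_1}$ as in \eqref{lambda}, define
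$$
\psi(E)=\lambda_{C_1}(E)+\frac{s(E)}{b_V\,s(U)}\qquad\text{for $E\in[U,H]$.}
$$
By \ref{discrep}(a), $\psi(U)\ge-1/b+1/b_V\ge0$.
Let $(E,E')$ be an edge of $[U,H]$. Then $E'\not\le E_1$, so by \eqref{slope}
$$
\frac{\psi(E')-\psi(E)}{s(E)-s(E')}=c(E')-\frac1{b_V\,s(U)}.
$$
Use \ref{tree}(c) to choose $T\ge E'$ with $b_T=c(E')$.
Then $T\wedge V=U$, and \eqref{w} gives $c(E')\,b_V\,s(U)=w_T\ge1$.
So $\psi$ is nondecreasing, and therefore
\begin{equation}\label{thetadown}
a_H+\deg_HG_1+\theta=b_H\,\psi(H)\ \ge\ 0.
\end{equation}
From \eqref{thetaup}, \eqref{thetadown} and $\deg_HG_1\ge1$ we obtain
$$
a_H-1\ \ge\ \rho\,w_H/m-2\deg_HG_1.
$$
Multiplying by $e_H$ and summing over $\Hc^-$ gives \eqref{minus}.
\end{proof}

We record two further consequences of the lemmas.

\begin{proposition}\label{count}
Let $F\in A\setminus\bk$ and let $\Cc$ be a nonempty finite set of curves with one place at infinity.
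Suppose that, for each $C\in\Cc$, $F$ is not constant on $C$ and $d_C>\delta_C$.
\begin{enumerata}
\item $|\Cc|\le\dic(F,A)\le\deg F$.
\item If $A=\bk[X',Y']$ and $Y'$ is constant on no member of $\Cc$, then $\deg_{X'}F\ge|\Cc|$.
\end{enumerata}
\end{proposition}

\begin{proof}
By \ref{zeros}(b), each $C\in\Cc$ has a dicritical $H_C$ with $\deg_{H_C}G_C<0$.
By \ref{zeros}(c), the $H_C$ are distinct.
Also $\deg F=m_L=\sum_He_Hb_H$ by \eqref{mult}. This proves (a).

In (b), the line $C'=V(Y')$ is not in $\Cc$ and meets every member of $\Cc$.
On a completion adapted to $F$ and $\Cc\cup\{C'\}$, \ref{zeros}(c) shows that $Y'$ has a pole at each $H_C$.
So $Y'$ is transcendental over $\bk(F)$, and \eqref{poles} gives
$\deg_{X'}F=[\Frac A:\bk(F,Y')]\ge|\Cc|$.
\end{proof}

\begin{proposition}\label{degreetwo}
If $C\in\Gamma(F,A)$ and $d_C\le2$, then $G_C$ is a field generator.
\end{proposition}

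\begin{proof}
This is clear if $d_C=1$, so let $d_C=2$. Write $G=G_C$ and $b=b_C$.
Take a completion adapted to $F$ and $\{C\}$ on which $G$ is also a morphism.
By \ref{zeros}(b), some dicritical $H$ of $F$ has $\deg_HG=-1$.
With $W=H\wedge E_C$, this says that
$$
b\,b_H\,s(W)=-1.
$$
Let $W<E\le E_C$ and choose $T\ge E$ with $b_T=c(E)$.
Then $T\wedge H=W$, so the integer $\check T\cdot\check H$ equals $-c(E)/b$.
As $c(E)$ divides $b$, we get $c(E)=b$.
By \eqref{slope}, $\lambda_C$ is thus constant on $[W,E_C]$.
Its value there is $-1/b$, by \eqref{adj} and because $\bar C\cong\proj^1$. Hence
$$
\tau(W)=-1/b-b\,s(W)<1/b_H.
$$

Let $V$ be any dicritical of $G$. Then $\deg_VG=0$, and $V$ is adjacent to a vertex $P$ with $\deg_PG>0$.
By \eqref{degG}, $V\wedge E_C\ne P\wedge E_C$, which forces both $V$ and $P$ to lie in $[L,E_C]$.
So $s(V)=0$ and $V<W\le H$.
By \ref{tree}(b,d), $\tau(V)<\tau(W)<1/b_H\le1/b_V$, that is, $a_V<1$.

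Being irreducible, $G$ is primitive.
Formula \eqref{genus}, applied to $G$, now shows that $\Frac A/\bk(G)$ has genus $0$.
It is therefore the function field of a conic, which has a rational point by Tsen's theorem.
So $G$ is a field generator.
\end{proof}

\section{The cardinality of $\Gamma(F,A)$ in arbitrary genus}

We return to an arbitrary field $\bk$. Let $A=\kk2$ and $F\in A\setminus\bk$.

\begin{parag}\label{basechange}
If $C\in\Gamma(F,A)$ then $\ck[F]\to\bar A/(G_C)$ is bijective, so $G_C$ defines an element of $\Gamma(F,\bar A)$.
The resulting map $\Gamma(F,A)\to\Gamma(F,\bar A)$ is injective.
It preserves the numbers $d_C$, and two sections meet if and only if their images do.
\end{parag}

Since a section has one place at infinity and $\delta_C=1$, \ref{defect} and \ref{basechange} give at once:

\begin{theorem}\label{weighted}
Let $F\in A=\kk2$ be primitive of genus $g$ and let $C_1,\dots,C_n$ $(n\ge2)$ be distinct sections of $F$,
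numbered so that $C_1\cap C_2\ne\emptyset$ unless they are pairwise disjoint. Then
$$
\sum_{i=3}^n(d_{C_i}-1)\ \le\ 2g.
$$
\end{theorem}

To pass from $d_C$ to a coordinate system we need three classical results.

\begin{parag}\label{classical}
Let $G\in\ck[X,Y]$.
\begin{enumerata}
\item (Abhyankar--Moh \cite{AM}, Suzuki \cite{Suz})
If $\Char\bk=0$ and $V(G)\cong\aff^1$ as a scheme, then $G$ is a variable.
\item (Russell \cite[3.7 and 4.5]{Rus1}; cf.\ \cite[4.1]{CD})
If $G$ is a field generator but not a variable, then in suitable coordinates its form of highest degree
is a scalar multiple of $X^mY^n$ with $m,n\ge1$. In those coordinates $V(G)$ has two points at infinity.
\item (Jung, van der Kulk \cite{vdK})
If $G$ is a variable and $\deg_XG$, $\deg_YG$ are both positive, then one of them divides the other.
\end{enumerata}
\end{parag}

\begin{lemma}\label{coordinate}
Let $C\in\Gamma(F,A)$ and suppose that $\Char\bk=0$ or $d_C\le2$.
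Then there is $X\in A$ such that $A=\bk[X,G_C]$, and in these coordinates $\deg_XF=d_C$.
\end{lemma}

\begin{proof}
Write $G=G_C$. Over $\ck$, the curve $V(G)$ is isomorphic to $\aff^1$, so it has one point at infinity in every coordinate system.
By \ref{classical}(a), or by \ref{degreetwo} and \ref{classical}(b), $G$ is a variable of $\bar A$.

Write $A/(G)=\bk[t]$.
Among the pairs $(X,Y)$ with $A=\bk[X,Y]$, choose one whose images $x,y\in\bk[t]$
have $\deg x+\deg y$ minimal, all constants being given degree $0$.
Suppose that neither $x$ nor $y$ is constant. Then $\deg x=\deg_YG$ and $\deg y=\deg_XG$.
By \ref{classical}(c) we may assume that $\deg x=j\deg y$ for an integer $j$.
Replacing $X$ by $X-\lambda Y^j$ for a suitable $\lambda\in\bk$ lowers $\deg x$, a contradiction.
So $G$ divides $X-\mu$ or $Y-\mu$ for some $\mu\in\bk$, and $G$ is a variable of $A$.

Finally, if $A=\bk[X,G]$ then $\deg_XF=[\bk(G)(X):\bk(G)(F)]=d_C$.
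\end{proof}

\begin{theorem}\label{main}
Let $\bk$ be any field and let $F\in A=\kk2$ be primitive of genus $g$.
\begin{enumerata}
\item If $|\Gamma(F,A)|>2g+2$, then $A=\bk[X,Y]$ and $F=\alpha(Y)X+\beta(Y)$
for suitable $X,Y\in A$ and $\alpha(Y),\beta(Y)\in\bk[Y]$.
\item If $|\Gamma(F,A)|>g+2$, then $A=\bk[X,Y]$ and $\deg_XF\le2$ for suitable $X,Y\in A$.
\item Let $r\ge1$ be an integer. If $|\Gamma(F,A)|>2+2g/r$, then some section $C$ has $d_C\le r$.
If moreover $\Char\bk=0$, then $A=\bk[X,Y]$ and $\deg_XF\le r$ for suitable $X,Y\in A$.
\end{enumerata}
\end{theorem}

\begin{proof}
Suppose that $d_C\ge r+1$ for every section $C$.
By \ref{weighted}, any $n\ge2$ distinct sections satisfy $r(n-2)\le2g$.
So $\Gamma(F,A)$ is finite and has at most $2+2g/r$ elements.
This proves the first assertion of (c), and the second follows from \ref{coordinate}.
Taking $r=1$ or $r=2$ and applying \ref{coordinate} gives (a) and (b) in every characteristic.
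\end{proof}

When $F$ is a field generator, \ref{main}(a) is the theorem of Cassou-Nogu\`es and Daigle.
There is also a bound that does not involve the genus.

\begin{corollary}\label{degreebound}
If $F\in A=\bk[X,Y]$ cannot be written as $\alpha(Y')X'+\beta(Y')$ with $A=\bk[X',Y']$, then
$$
|\Gamma(F,A)|\le\dic(F,\bar A)\le\deg F.
$$
\end{corollary}

\begin{proof}
By \ref{coordinate}, every section satisfies $d_C>1=\delta_C$. Apply \ref{basechange} and \ref{count}(a).
\end{proof}

\section{Extremal polynomials; a bad field generator}\label{SEC:Examples}

\begin{parag}\label{baker}
We shall use Baker's bound (see \cite{Bee}).
Let $K(x,y)/K$ be a function field in one variable with constant field $K$, where $xy\ne0$,
and let $P\ne0$ be a polynomial over $K$ with $P(x,y)=0$.
Then the genus is at most the number of lattice points interior to the Newton polygon of $P$.
This is valid over any $K$. Indeed, one may replace $P$ by an irreducible factor.
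If the polygon is then a segment, the genus is $0$.
Otherwise that number is the arithmetic genus of a toric completion of the curve $P=0$.
\end{parag}

\begin{example}\label{exsharp}
Let $m\ge2$, let $n$ be a positive multiple of $m$, and let $u(Y)$ be a polynomial of degree $n$
with $n$ distinct roots in $\bk$. Consider
$$
F=u(Y)X^m+X\in A=\bk[X,Y].
$$
Suppose that $x\big(u(y)x^{m-1}+1\big)=t$ with $x,y\in\bk[t]$.
Then $x$ is not constant, because $n\ge2$. So the second factor is constant and $u(y)=0$.
The sections of $F$ are therefore the $n$ lines $Y=\gamma$ with $u(\gamma)=0$, and each has $d_C=m$.

The Newton polygon of $F-t$ lies in the triangle with vertices $(0,0)$, $(m,0)$, $(m,n)$, which has
$\sum_{i=1}^{m-1}(ni/m-1)=(m-1)(n-2)/2$ interior lattice points.
By \ref{baker} and \ref{weighted},
$$
2g=(m-1)(n-2).
$$
So equality holds in \ref{weighted}, in \ref{defect} and in \eqref{introineq}.

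Moreover, $\deg_{X'}F\ge m$ whenever $A=\bk[X',Y']$.
For if $Y'$ is constant on a section, then $\bk[Y']=\bk[Y]$ and $\deg_{X'}F=m$.
If not, \ref{count}(b) over $\ck$ gives $\deg_{X'}F\ge n\ge m$.

With $m=r+1$, we have $|\Gamma(F,A)|=2+2g/r$ and yet $\deg_{X'}F>r$ in all coordinates.
Taking $m=2$ and $n=2g+2$, we see that
{\it the bound $2g+2$ in \ref{main}{\rm(a)} is optimal for every $g\ge0$, in every characteristic.}
\end{example}

\begin{example}
Equality in \ref{weighted} also occurs for sections that meet.
Let $v(X)$ and $u(Y)$ have degrees $m,n\ge2$ and split over $\bk$ with simple roots, and let
$F=v(X)u(Y)+X+Y$.
The $m$ lines $v(X)=0$ are sections with $d_C=n$, and the $n$ lines $u(Y)=0$ are sections with $d_C=m$.
The sum in \ref{weighted} equals $2(m-1)(n-1)$, while $g\le(m-1)(n-1)$ by \ref{baker}.
\end{example}

\begin{example}
In positive characteristic, $g$ cannot be replaced by the geometric genus of a general closed fibre.
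Let $\bk=\ck$ have characteristic $2$, and take $m=2$ and $u(Y)=Y^{2^e}-Y$ in \ref{exsharp}.
Then $F$ has $2^e$ sections.
For $\lambda\ne0$, the substitution $Z=1/X$ turns $F=\lambda$ into $Y^{2^e}-Y=\lambda Z^2-Z$.
This equation defines a one-dimensional subgroup of $\mathbb G_a^2$, so its components are rational curves.
\end{example}

\begin{example}\label{exwild}
Let $\bk=\ck$ have odd characteristic $p$, let $q\ge4$ and $n=pq$. In $A=\bk[X,Y]$, define
$$
Z=Y^p-X^2,\qquad G=Z^p-X,\qquad F=Y-Z^2+2ZG^q.
$$
Here $G=Y^{p^2}-X^{2p}-X$ is one of the lines of Segre and Nagata (see \cite{Gan});
it is not a variable, by \ref{classical}(c).
We have $A=\bk[F,G,Z]$ and $Y^p=Z+(Z^p-G)^2$, whence
\begin{equation}\label{wild}
F^p=2(G^n-G)Z^p+Z+G^2.
\end{equation}
If $\gamma^n=\gamma$, then \eqref{wild} shows that the one-dimensional algebra $A/(G-\gamma)$ is generated by $F$.
This gives $n$ sections $V(G-\gamma)$, and no variable of $A$ is constant on any of them.
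By \ref{coordinate} they have $d_C>1$, so \ref{count}(b) shows that $\deg_{X'}F\ge n>p$ in all coordinates.

Regard \eqref{wild} as a relation between $Z$ and $G$ over $\bk(F)$.
Its Newton polygon lies in the quadrilateral with vertices $(0,0)$, $(p,0)$, $(p,n)$, $(0,2)$.
By \ref{baker},
$$
g\le\sum_{i=1}^{p-1}\Big(2+\frac{(n-2)i}p\Big)=\frac{(p-1)(n+2)}2.
$$
Since $n\ge4p$, we get $|\Gamma(F,A)|\ge n>2+2g/p$.
So the last assertion of \ref{main}(c) fails for $r=p$.
In particular, {\it parts {\rm(a)} and {\rm(b)} of \ref{main} have no analogue for $r=3$ that is valid over all fields.}
\end{example}

By \cite[4.12]{CD}, a bad field generator with two sections has, in suitable coordinates,
either $\Gamma(F,A)=\{V(X),V(Y)\}$ or $\Gamma(F,A)=\{V(X),V(X-1)\}$.
The first case is realized in \cite{CD}. We now realize the second.
Recall Russell's criterion \cite[Rem.\ after 1.3]{Rus1}:
a field generator is bad if and only if it has no dicritical of degree $1$.

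\begin{proposition}\label{exbad}
Over every field $\bk$ there is a bad field generator $F$ of $A=\bk[X,Y]$ with
$\Gamma(F,A)=\{V(X),V(X-1)\}$. It has three dicriticals, of degrees $2$, $3$ and $7$.
\end{proposition}

\begin{proof}
On the Hirzebruch surface $\mathbb F_3\to\proj^1$ over $\bk$, let $V$ be a section of the ruling with $V^2=3$,
and let $C_0,C_1,H_0$ be the fibres over $0,1,\infty$.
The complement of $V\cup H_0$ is $\aff^2=\Spec\bk[X,Y]$, the ruling being given by $X$.
We perform nine blowings-up, all at $\bk$-rational points outside $\aff^2$.
\begin{itemize}
\item Blow up $V\cap C_0$, creating $P_1$, and then $V\cap P_1$, creating $P_2$.
Blow up a point of $P_2$ not on $V\cup P_1$.
Then, twice in succession, blow up the point where $P_2$ meets the newest exceptional curve.
Call the last exceptional curve $H_1$.
\item Blow up $V\cap C_1$, creating $Q_1$, then $V\cap Q_1$, creating $Q_2$, and then $Q_1\cap Q_2$, creating $Q_3$.
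Blow up a point of $Q_3$ not on $Q_1\cup Q_2$, creating $H_2$.
\end{itemize}
On the resulting surface $S$, the curves $P_1,P_2,V,Q_2,Q_3,Q_1$ form a chain, in this order,
with self-intersections
$$
-2,\ -4,\ -1,\ -2,\ -2,\ -3.
$$
Contracting $V,Q_2,Q_3,P_2,P_1$ in turn makes $Q_1$ a smooth rational curve of self-intersection $0$
on a rational surface. Its total transform
$$
\Phi=P_1+2P_2+7V+5Q_2+3Q_3+Q_1
$$
is therefore the fibre over $\infty$ of a morphism $f:S\to\proj^1$, defined over $\bk$, whose generic fibre has genus $0$.
As $\Phi$ is disjoint from $\aff^2$, $f$ restricts to a polynomial $F\in A$.

The curves $C_0$ and $C_1$ meet $\Phi$ only in $P_1$ and $Q_1$ respectively, so $\Phi\cdot C_0=\Phi\cdot C_1=1$.
Hence $V(X)$ and $V(X-1)$ are sections of $F$.
In particular the generic fibre has a rational point, and $F$ is a field generator.

The components of $S\setminus\aff^2$ that meet $\Phi$ without being contained in it are $H_1$, $H_2$ and $H_0$.
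They meet $P_2$, $Q_3$ and $V$ respectively, so they are the dicriticals of $F$ and have degrees $2$, $3$ and $7$.
By Russell's criterion, $F$ is bad.
It is then not of the form $\alpha(Y')X'+\beta(Y')$ in any coordinates, and \ref{main}(a) shows that it has no third section.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} S.~S. Abhyankar and T.~T. Moh, {\it Embeddings of the line in the plane},
J. Reine Angew. Math. {\bf 276} (1975), 148--166.

\bibitem{Bee} P.~Beelen, {\it A generalization of Baker's theorem},
Finite Fields Appl. {\bf 15} (2009), 558--568.

\bibitem{CD} P.~Cassou-Nogu\`es and D.~Daigle, {\it Very good and very bad field generators},
Kyoto J. Math. {\bf 55} (2015), 187--218; arXiv:1308.0154.

\bibitem{CDsurvey} P.~Cassou-Nogu\`es and D.~Daigle,
{\it Field generators in two variables and birational endomorphisms of $\aff^2$}, arXiv:1906.08614.

\bibitem{CDtree} P.~Cassou-Nogu\`es and D.~Daigle,
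{\it Structure of the Newton tree at infinity of a polynomial in two variables}, arXiv:1809.02462.

\bibitem{FJ1} C.~Favre and M.~Jonsson, {\it The valuative tree},
Lecture Notes in Math. 1853, Springer, 2004.

\bibitem{FJ2} C.~Favre and M.~Jonsson, {\it Dynamical compactifications of $\mathbf C^2$},
Ann. of Math. {\bf 173} (2011), 211--248.

\bibitem{Gan} R.~Ganong, {\it The pencil of translates of a line in the plane},
Affine algebraic geometry, CRM Proc. Lecture Notes 54, Amer. Math. Soc., 2011.

\bibitem{vdK} W.~van der Kulk, {\it On polynomial rings in two variables},
Nieuw Arch. Wisk. (3) {\bf 1} (1953), 33--41.

\bibitem{Rus1} P.~Russell, {\it Field generators in two variables},
J. Math. Kyoto Univ. {\bf 15} (1975), 555--571.

\bibitem{Rus2} P.~Russell, {\it Good and bad field generators},
J. Math. Kyoto Univ. {\bf 17} (1977), 319--331.

\bibitem{Suz} M.~Suzuki, {\it Propri\'et\'es topologiques des polyn\^omes de deux variables complexes,
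et automorphismes alg\'ebriques de l'espace $\mathbf C^2$},
J. Math. Soc. Japan {\bf 26} (1974), 241--257.

\bibitem{Xie} J.~Xie, {\it Intersection of valuation rings in $k[x,y]$}, arXiv:1403.6052.

\end{thebibliography}

\end{document}
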